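\documentclass[oneside,letterpaper,11pt]{amsart}
\usepackage{times}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Id}{\mathbf 1}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Img}{\mathrm{Im}}
\newcommand{\dd}{\mathrm d}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Conj}{\mathcal K}
\newcommand{\Mconj}{\mathcal K_{\mathrm m}}
\newcommand{\Fconj}{\mathcal K_{\mathrm f}}
\newcommand{\Ninj}{\mathcal N}
\newcommand{\Bif}{\mathcal B}
\newcommand{\Scal}{\mathcal S}
\numberwithin{equation}{section}

\swapnumbers
\theoremstyle{plain}
\newtheorem*{teo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}\newtheorem{defin}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\theoremstyle{remark}\newtheorem{rem}[prop]{Remark}

\title[Injectivity near conjugate points]{On the Injectivity of the Exponential Map near Conjugate Points in Infinite Dimensional Riemannian Manifolds}
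\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58B20, 53C22, 47J15}

\begin{document}

\begin{abstract}
We determine which sets of bifurcation instants, and which sets of instants of local non-injectivity of the exponential map, can accompany a given set of conjugate instants along a geodesic in a Riemannian Hilbert manifold. The theorem of Morse and Littauer holds whenever the differential of the exponential map has closed range, but it can fail at a first conjugate point of multiplicity one in a complete manifold.
\end{abstract}

\maketitle

\section{Introduction}

Let $\gamma:\left[a,b\right[\to M$, $-\infty<a<b\le+\infty$, be a nonconstant geodesic in a Riemannian Hilbert manifold $(M,\mathfrak g)$. Put $v_t=(t-a)\gamma'(a)$ and $E_t=\dd\exp_{\gamma(a)}(v_t)$. Write $\Conj$ for the set of \emph{conjugate} instants, where $E_t$ is not an isomorphism, and $\Mconj$ for the set of \emph{monoconjugate} instants, where $\Ker(E_t)\ne\{0\}$. The \emph{multiplicity} of $t\in\Mconj$ is $\mathfrak m(t)=\dim\Ker(E_t)\in\{1,2,\dots,+\infty\}$. Grossman \cite{Grossman} found that conjugate instants may accumulate, and Biliotti, Exel, Piccione and Tausk \cite{BEPT} determined all the triples $(\Conj,\Mconj,\mathfrak m)$ that occur. They are those for which
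\begin{equation}\label{eq:admissible}
\Conj\subset\left]a,b\right[\ \text{is closed in}\ \left[a,b\right[,\qquad\Conj\setminus\Conj'\subset\Mconj\subset\Conj,
\end{equation}
where $\Conj'$ is the derived set of $\Conj$. The same theorem states that $E_t$ has closed range exactly when $t\notin\Conj'$.

These data describe the linearization of the exponential map. Our purpose is to add to them the instants at which nearby geodesics actually meet. Call $t$ a \emph{non-injectivity instant} if every neighborhood of $v_t$ contains two distinct vectors with the same image under $\exp_{\gamma(a)}$. Call it a \emph{bifurcation instant} (compare \cite{PPT}) if one of the two vectors can always be taken of the form $v_{t'}$. The corresponding sets $\Ninj$ and $\Bif$ are closed in $\left[a,b\right[$, and $\Bif\subset\Ninj\subset\Conj$.

Let $\Fconj$ be the set of isolated points of $\Conj$ that have finite multiplicity. Let $\Conj_0$ be the set of points of $\Conj$ that belong to no nondegenerate interval contained in $\Conj$. Our result is:

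\begin{teo}
Along every geodesic in a Riemannian Hilbert manifold:
\begin{itemize}
\item[(a)] $\Conj\setminus\Conj'\subset\Ninj$, whatever the multiplicities;
\item[(b)] $\Fconj\subset\Bif$.
\end{itemize}
Conversely, let $\Conj$ and $\Mconj$ satisfy \eqref{eq:admissible}, let $\mathfrak m:\Mconj\to\{1,2,\dots,+\infty\}$ be any map and let $\Scal\subset\Conj$ be closed in $\left[a,b\right[$. Then:
\begin{itemize}
\item[(c)] if $\Fconj\subset\Scal$, there is a geodesic with data $(\Conj,\Mconj,\mathfrak m)$ and $\Bif=\Scal$;
\item[(d)] if $\Mconj\cap\Conj_0\subset\Scal$, there is a geodesic with data $(\Conj,\Mconj,\mathfrak m)$ and $\Ninj=\Bif=\Scal$.
\end{itemize}
In both cases $M$ can be taken to be a Hilbert space, separable if $\Mconj$ is countable, with a complete metric that is conformal to the flat one and equal to it outside a bounded set.
\end{teo}

Items (b) and (c) determine all the quadruples $(\Conj,\Mconj,\mathfrak m,\Bif)$. The case $\Scal=\Conj$ already gives the realization theorem of \cite{BEPT}, with a complete metric. Items (a) and (d) determine all the pairs $(\Conj,\Ninj)$: any closed set between $\Conj\setminus\Conj'$ and $\Conj$ occurs as $\Ninj$. Item (d) also shows that monoconjugate instants need not belong to $\Ninj$. For the quadruples $(\Conj,\Mconj,\mathfrak m,\Ninj)$ one case remains undecided; see Remark~\ref{rem:open}.

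In finite dimensions the equality $\Ninj=\Conj$ is the theorem of Morse and Littauer \cite{ML,Warner}. It was extended to Fredholm exponential maps in \cite[Section~8]{BEPT}. For the Fredholm exponential map of two-dimensional hydrodynamics, see Misio\l ek \cite{Misiolek} and Lichtenfelz \cite{Lichtenfelz}; a general survey is \cite{BM}. Item (b) belongs to this Fredholm theory: it is an instance of Krasnosel'skii's variational bifurcation principle \cite{Krasno}, and we include it because it comes out of the proof of (a). To our knowledge (a), (c) and (d) are new.

The paper is arranged as follows. Section~\ref{sec:potential} reduces the exponential map near an isolated conjugate instant to a family of gradient maps, and Section~\ref{sec:isolated} deduces (a) and (b). Section~\ref{sec:geodesic} attaches a metric and a geodesic to a function on a Hilbert space. Section~\ref{sec:blocks} constructs two special families of such functions, which are used in Section~\ref{sec:sum} to prove (c) and (d). Section~\ref{sec:ML} collects the consequences for the theorem of Morse and Littauer.

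\section{The potential associated to an isolated conjugate instant}\label{sec:potential}

All Hilbert spaces are real, $|\cdot|$ is the norm, and $P_X$ is the orthogonal projection onto a closed subspace $X$. For a function $\varphi(s,x)$, the gradient $\nabla\varphi$ and the Hessian $\nabla^2\varphi$ are taken in $x$.

\begin{defin}
A \emph{crossing potential} on a Hilbert space $X\ne\{0\}$ is a smooth real function $\varphi$, defined near the origin of $\R\times X$, such that
\[\varphi(s,0)=0,\qquad\nabla\varphi(s,0)=0,\qquad\nabla^2\varphi(s,0)=s\Id+O(s^2).\]
\end{defin}

\begin{lem}\label{thm:reduction}
Let $t_0$ be an isolated conjugate instant along $\gamma$. There are a crossing potential $\varphi$ on a space $X$ isomorphic to $\Ker(E_{t_0})$ and a continuous injective map $V$ from a neighborhood of the origin of $\R\times X$ to $T_{\gamma(a)}M$, such that $V(s,0)=v_{t_0+s}$ and $\exp_{\gamma(a)}V(s,x)$ depends only on $\big(s,\nabla\varphi(s,x)\big)$.
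\end{lem}
\begin{proof}
We may assume that $a=0$ and that $\theta_0=\gamma'(0)$ is a unit vector. Identify the spaces $\gamma'(t)^\perp$ with $\Hcal=\theta_0^\perp$ by parallel transport, and use the Fermi coordinates $(s,y)\mapsto\exp_{\gamma(t_0+s)}(y)$ near $\gamma(t_0)$. On the axis $y=0$ the metric is that of $\R\oplus\Hcal$ and the Christoffel symbols vanish.

For small $s$ and unit vectors $\theta$ near $\theta_0$, let $\ell(s,\theta)$ be the time near $t_0$ at which the geodesic with initial velocity $\theta$ has first coordinate $s$. Let $y(s,\theta)$ be its second coordinate at that time, and let $\pi(s,\theta)\in\Hcal$ represent the restriction to $\{0\}\oplus\Hcal$ of the covector dual to its velocity. By the Gauss lemma,
\begin{equation}\label{eq:Gauss}
\dd_\theta\ell=\langle\pi,\dd_\theta y\rangle.
\end{equation}
At $\theta_0$ we have $\ell=t_0+s$, $y=\pi=0$, $\dd_\theta y=J(s)$ and $\dd_\theta\pi=J'(s)$. Here $J(s)w=(t_0+s)E_{t_0+s}w$ is the value of the Jacobi field with initial data $(0,w)$.

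By the theorem of \cite{BEPT}, $J(0)$ has closed range and nonzero kernel. Put $X=\Img\big(J(0)\big)^\perp$. The Jacobi flow is symplectic, so $\{(J(0)w,J'(0)w):w\in\Hcal\}$ is its own symplectic orthogonal in $\Hcal\oplus\Hcal$. It therefore contains $(0,x)$ if and only if $x\in X$. Hence $J'(0)$ maps $\Ker\big(J(0)\big)$ isomorphically onto $X$, and the map $\theta\mapsto(P_{X^\perp}y,P_X\pi)$ has invertible differential at $s=0$, $\theta=\theta_0$.

The conditions $y\in X$, $P_X\pi=x$ thus define a smooth map $\theta(s,x)$, injective in $x$, with $\theta(s,0)=\theta_0$. Evaluating $\ell$ and $y$ at $\theta(s,x)$, set
\[V=\ell\,\theta,\qquad\varphi=\langle x,y\rangle-\ell+t_0+s.\]
By \eqref{eq:Gauss}, $\nabla\varphi=y$. If $W(s)=\dd_x\theta(s,0)$, then $\nabla^2\varphi(s,0)=P_XJ(s)W(s)$ and $P_XJ'(s)W(s)=\Id$. Since $P_XJ(0)=0$, we get $\nabla^2\varphi(s,0)=s\Id+O(s^2)$.
\end{proof}

\section{The exponential map near isolated conjugate instants}\label{sec:isolated}

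By Lemma~\ref{thm:reduction}, items (a) and (b) are consequences of the following:

\begin{prop}\label{thm:crossing}
Let $\varphi$ be a crossing potential on $X$. Every neighborhood of the origin contains distinct points $(s,x)$, $(s,x')$ with $\nabla\varphi(s,x)=\nabla\varphi(s,x')$. If $\dim X<+\infty$, one can take $x'=0$.
\end{prop}

Without compactness we can only produce approximate zeros of $\nabla\varphi$. This suffices if they occur at values of $s$ for which $\nabla\varphi(s,\cdot)$ is open at $0$.

\begin{proof}
Choose a box $|s|\le\varepsilon$, $|x|\le r$ inside the given neighborhood, on which $\varphi$ and its derivatives up to order four are bounded and $\frac12\Id\le\nabla^2\partial_s\varphi\le2\Id$. By Taylor's formula in $x$ there is $\kappa>0$ such that, on the box,
\[\tfrac14|x|^2\le\partial_s\varphi\le|x|^2,\qquad|\partial_s^2\varphi|\le\tfrac\kappa2\,\partial_s\varphi.\]
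Moreover $s^{-1}\nabla^2\varphi(s,0)\ge\frac12\Id$ for $0<|s|\le\varepsilon$. After decreasing $r$ we may assume that $\pm\varphi(\pm\varepsilon,x)\ge\frac\varepsilon8|x|^2$ for $|x|\le r$.

If $\varphi(0,\cdot)$ vanishes near $0$, there is nothing to prove. Otherwise choose $x_*$ with $\varphi(0,x_*)\ne0$, $|x_*|<r$ and $|x_*|^2e^{\kappa\varepsilon}/\kappa<\varepsilon r^2/8$. Replacing $\varphi$ by $-\varphi(-s,x)$ if necessary, assume that $\varphi(0,x_*)<0$. Fix $s_*\in\left]0,\varepsilon\right[$ with $\varphi(s_*,x_*)<0$, and define
\[\psi(s)=\partial_s\varphi(s_*,x_*)\,\frac{e^{\kappa(s-s_*)}-1}\kappa,\qquad
\Theta(x)=\max_{s_*\le s\le\varepsilon}\big(\varphi(s,x)-\psi(s)\big).\]
At a critical point of $s\mapsto\varphi(s,x)-\psi(s)$ the second derivative is at most $\frac\kappa2\psi'-\kappa\psi'<0$. So there is at most one critical point, and the maximum is attained at a unique point $s(x)$. By compactness of the interval, $s(x)$ is continuous. It follows that $\Theta$ is differentiable, with $\nabla\Theta(x)=\nabla\varphi\big(s(x),x\big)$.

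For $x=x_*$ the point $s_*$ is critical, whence $\Theta(x_*)=\varphi(s_*,x_*)<0$. Also $\Theta(0)=0$, and $\Theta(x)\ge\varepsilon r^2/8-\psi(\varepsilon)>0$ when $|x|=r$. Ekeland's variational principle \cite{Ekeland} on the closed ball gives interior points $x_n$ with $\Theta(x_n)\to\inf\Theta<0$ and
\[\nabla\varphi(s_n,x_n)\to0,\qquad s_n=s(x_n).\]
Passing to a subsequence, the $x_n$ stay away from $0$ and $s_n\to\bar s\in[s_*,\varepsilon]$. The map $(s,x)\mapsto\big(s,\nabla\varphi(s,x)\big)$ fixes $(\bar s,0)$ and is a local diffeomorphism there. Hence for large $n$ there are $x_n'\to0$ with $\nabla\varphi(s_n,x_n')=\nabla\varphi(s_n,x_n)$, and eventually $x_n'\ne x_n$. If $\dim X<+\infty$, a limit point $x\ne0$ of $(x_n)$ satisfies $\nabla\varphi(\bar s,x)=0$.
\end{proof}

\section{Constructing a geodesic from a generating function}\label{sec:geodesic}

To prove (c) and (d) we must control all the geodesics near $\gamma$ that issue from $\gamma(a)$. They will eventually be straight lines, normal to a hypersurface described by one function.

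\begin{defin}
A \emph{generating function} on a Hilbert space $\Hcal$ is a function $f(x)=\langle Ax,x\rangle+h(x)$, where $A$ is a possibly unbounded self-adjoint operator and $h$ is smooth on the open unit ball of $\Hcal$, with vanishing $2$-jet at $0$. We call $A$ the \emph{operator} of $f$ and write $\nabla f=2A+\nabla h$.
\end{defin}

Let $D$ be the domain of $A$ with the graph norm, and let $\sigma(A)$ be the spectrum. For $\lambda\in\R$ and $x\in D$, $|x|<1$, define smooth maps by
\begin{gather*}
y(\lambda,x)=2\lambda x-\nabla f(x),\qquad L(\lambda,x)=\langle x,y(\lambda,x)\rangle-\lambda|x|^2+f(x),\\
F=(\lambda-L,\,y)\in\R\oplus\Hcal,\qquad\tau=\lambda+L,\qquad\nu(x)=\frac{(1-|x|^2,\,2x)}{1+|x|^2}.
\end{gather*}
Note that $|\nu|=1$. From $\dd L=\langle x,\dd y\rangle-|x|^2\dd\lambda$ we obtain
\begin{equation}\label{eq:congruence}
\partial_\lambda F=(1+|x|^2)\nu,\qquad\partial_\lambda\tau=1+|x|^2,\qquad\dd\tau=\langle\nu,\dd F\rangle.
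\end{equation}
Thus $F(\cdot,x)$ is a line with direction $\nu(x)$ and arc length $\tau$. Furthermore
\begin{equation}\label{eq:dF}
F(\lambda,0)=(\lambda,0),\qquad\dd F(\lambda,0)=1\oplus2(\lambda-A).
\end{equation}
These are the formulas of the isotropic model of Laguerre geometry (see \cite{PP}). For quadratic $f$ in finite dimensions, the fronts $\tau=\text{const}$ are the flat Laguerre isoparametric hypersurfaces (see \cite[Section~6.1]{LQW}).

\begin{lem}\label{thm:defect}
Put $\delta=x_1-x_0$, $x_\theta=x_0+\theta\delta$ and
\begin{equation}\label{eq:defect}
\begin{split}
\Delta_f(x_0,x_1)&=f(x_1)-f(x_0)-\tfrac12\langle\nabla f(x_0)+\nabla f(x_1),\delta\rangle\\
&=-\tfrac12\int_0^1\theta(1-\theta)\,\dd^3h(x_\theta)(\delta,\delta,\delta)\,\dd\theta.
\end{split}
\end{equation}
If $F(\lambda_0,x_0)=F(\lambda_1,x_1)$, then
\begin{equation}\label{eq:shift}
(\lambda_1-\lambda_0)\big(1+\langle x_0,x_1\rangle\big)=\Delta_f(x_0,x_1).
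\end{equation}
\end{lem}
\begin{proof}
The second line of \eqref{eq:defect} is the error formula of the trapezoidal rule. Let $y$ be the common value of $y(\lambda_i,x_i)$. Equality of the first components gives
\[\lambda_1-\lambda_0=\langle\delta,y\rangle-\lambda_1|x_1|^2+\lambda_0|x_0|^2+f(x_1)-f(x_0).\]
Now substitute $y=\lambda_0x_0+\lambda_1x_1-\frac12\big(\nabla f(x_0)+\nabla f(x_1)\big)$.
\end{proof}

\begin{example}\label{exa:quadratic}
If $h=0$, then \eqref{eq:shift} forces $\lambda_0=\lambda_1$, and so $(\lambda_0-A)\delta=0$. Hence $F$ is injective when $A$ has no eigenvalues.
\end{example}

\begin{prop}\label{thm:lens}
Let $f$ be a generating function on $\Hcal\ne\{0\}$ with $\sigma(A)\subset\left]0,+\infty\right[$. There is a complete metric $\mathfrak g$ on $M=\R\oplus\Hcal$, conformal to the flat metric $\mathfrak g_0$ and equal to it outside a bounded set, for which $\gamma(t)=(t,0)$, $t\ge0$, is a geodesic with the following properties:
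\begin{itemize}
\item $\Conj=\sigma(A)$, $\Mconj$ is the set of eigenvalues of $A$, and $\mathfrak m(t)=\dim\Ker(t-A)$;
\item $t\in\Ninj$ if and only if $F$ is injective on no neighborhood of $(t,0)$ in $\R\times D$;
\item $t\in\Bif$ if and only if $(t,0)$ is a limit in $\R\times D$ of zeros of $y$ with $x\ne0$.
\end{itemize}
\end{prop}
\begin{proof}
We insert a lens that turns the rays from the origin into the lines $F(\cdot,x)$. Fix $0<t_*<\min\sigma(A)$. By \eqref{eq:dF}, $F$ has a local inverse that fixes the axis, defined on a cylinder
\[U=\{(s,y):|s-t_*|<3\varepsilon,\ |y|<r\},\qquad0<t_*-3\varepsilon,\quad t_*+3\varepsilon<\min\sigma(A).\]
On $U$ let $u_0$ be the Euclidean distance to the origin, and let $u_1=\tau\circ F^{-1}$. By \eqref{eq:congruence}, $(\nabla u_1)\circ F=\nu$. Both functions have unit Euclidean gradient, and both have value $s$ and gradient $(1,0)$ at $(s,0)$. Put
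\[u=\big(1-\chi(s)\big)u_0+\chi(s)u_1,\]
where $\chi$ is smooth, equal to $0$ for $s\le t_*-\varepsilon$ and to $1$ for $s\ge t_*+\varepsilon$. Then $\nabla u=(1,0)$ on the axis, and $|\nabla u|=1$ where $|s-t_*|\ge\varepsilon$. Decrease $r$ so that $\frac12\le|\nabla u|^2\le2$ on $U$. Take a smooth $\beta:\Hcal\to[0,1]$ equal to $1$ for $|y|\le r/4$ and to $0$ for $|y|\ge r/2$, and define
\[\mathfrak g=\big(1+\beta(y)(|\nabla u|^2-1)\big)\mathfrak g_0\ \text{ on }U,\qquad\mathfrak g=\mathfrak g_0\ \text{ elsewhere}.\]
This metric is smooth, and it is complete because $\frac12\mathfrak g_0\le\mathfrak g\le2\mathfrak g_0$.

On $U\cap\{|y|<r/4\}$ the $\mathfrak g$-gradient of $u$ has unit length, so its integral curves are unit speed geodesics. The axis is one of them. Those near the axis start as rays from the origin and end as lines $F(\cdot,x)$. Let $c=t_*+2\varepsilon$. Near $v_t$, the map $\exp_0$ is the identity if $t<t_*-\varepsilon$. If $|t-t_*|\le2\varepsilon$, it is given in polar coordinates by the flow of this gradient, started on the transversal hypersurface $u=t_*-2\varepsilon$. So no instant in $\left]0,c\right]$ is conjugate.

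Near the axis, the flow at time $4\varepsilon$ is a diffeomorphism from the sphere $u=t_*-2\varepsilon$ to the hypersurface $u=c$, on which $x$ is a coordinate. We obtain a local diffeomorphism $x\mapsto\theta(x)$ from $D$ to the unit sphere of $T_0M$, with $\theta(0)=\gamma'(0)$, such that the geodesic with initial velocity $\theta(x)$ is on the line $F(\cdot,x)$ at time $c$, with $\tau=c$ and velocity $\nu(x)$. Afterwards its first coordinate increases, so it stays in the flat region. Therefore
\[\exp_0\big(\tau(\lambda,x)\theta(x)\big)=F(\lambda,x)\qquad\text{for small $x$ and $\tau(\lambda,x)>c$}.\]
For $t>c$, the map $(\lambda,x)\mapsto\tau(\lambda,x)\theta(x)$ is a local diffeomorphism at $(t,0)$ that takes $(\lambda,0)$ to $v_\lambda$. The three properties now follow from \eqref{eq:dF}. For the last one, note that $y(\lambda,x)=0$ implies $F(\lambda,x)=F\big(\lambda-L(\lambda,x),0\big)$.
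\end{proof}

\section{Generating functions with embedded eigenvalues}\label{sec:blocks}

For a quadratic generating function every eigenvalue is a bifurcation instant. We now prevent this by coupling the eigenvectors to the rest of the spectrum through terms of higher order.

\subsection{Eigenvalues need not produce bifurcation}

The following construction dissolves an eigenvalue by a rank two coupling, as in the model of Friedrichs \cite{Friedrichs}.

\begin{prop}\label{thm:nobif}
Let $\mu$ be a compactly supported Borel probability measure on $\R$, and let $t$ belong to its support. Let $Z=L^2\big(\R\times[-1,1],\dd\mu(p)\,\dd q\big)$, and define $A(\xi,z)=(t\xi,pz)$ on $\R\oplus Z$. There is a self-adjoint operator $B$ with $\Vert B\Vert\le2$ such that, for
\[f(x)=\langle Ax,x\rangle+|x|^2\langle Bx,x\rangle,\]
the vector $\nabla f(x)$ is a multiple of $x$ only when $x=0$.
\end{prop}
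\begin{proof}
Let $v=(1-|q|)^{1/2}$, a unit vector of $Z$, and set $B(\xi,z)=\big(\frac12\langle v,z\rangle,\,qz+\frac12\xi v\big)$. Since $\nabla f(x)=2(A+|x|^2B)x+2\langle Bx,x\rangle x$, it suffices to show that $A+\rho B$ has no eigenvalues for $\rho>0$. An eigenvector $(\xi,z)$ with eigenvalue $\lambda$ would satisfy
\[(\lambda-p-\rho q)z=\tfrac12\rho\xi v,\qquad(\lambda-t)\xi=\tfrac12\rho\langle v,z\rangle.\]
As $\lambda-p-\rho q\ne0$ almost everywhere, $\xi\ne0$. The image of $v^2\,\dd\mu\,\dd q$ under $p+\rho q$ is the probability measure with density
\[\varpi(s)=\rho^{-2}\int\max\{0,\rho-|s-p|\}\,\dd\mu(p).\]
This density is $\rho^{-2}$-Lipschitz and is positive on $\left]t-\rho,t+\rho\right[$. Since $z\in Z$, the integral $\int\varpi(s)(\lambda-s)^{-2}\dd s$ is finite. Hence $\varpi(\lambda)=0$ and $|\lambda-t|\ge\rho$. On the other hand, splitting the integral at $|\lambda-s|=\rho$,
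\[|\lambda-t|=\frac{\rho^2}4\Big|\int\frac{\varpi(s)}{\lambda-s}\,\dd s\Big|\le\frac{\rho^2}4\Big(\frac2\rho+\frac1\rho\Big)<\rho,\]
a contradiction.
\end{proof}

\subsection{Eigenvalues need not destroy injectivity}

To repeat the argument of Example~\ref{exa:quadratic} when $h\ne0$, we need $\Delta_f$ to be small compared with $|\lambda_1-\lambda_0|$ whenever the values of $y$ agree. The bound must also survive infinite direct sums.

\begin{prop}\label{thm:block}
Let $X\ne\{0\}$ be a separable Hilbert space and let $d\in\{0,\frac12\}$. There is a polynomial generating function $f$ on a separable Hilbert space whose operator has spectrum $[0,1]$ and has $d$ as its only eigenvalue, with eigenspace $X$, and which has the following properties for some $r,C>0$. Suppose that
\begin{equation}\label{eq:samey}
y(\lambda_0,x_0)=y(\lambda_1,x_1),\qquad\rho:=\max\{|x_0|,|x_1|\}\le r,
\end{equation}
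and put $\varepsilon=|\lambda_1-\lambda_0|$. Then:
\begin{itemize}
\item[(i)] $|\Delta_f(x_0,x_1)|\le C\varepsilon\rho$ if $d=0$ and $0<\lambda_0<1$, and $|\Delta_f(x_0,x_1)|\le C\varepsilon\rho^2$ otherwise;
\item[(ii)] if $\varepsilon=0$, then $x_0=x_1$.
\end{itemize}
The numbers $r$, $C$ and the bounds for the derivatives of $f$ on the unit ball do not depend on $X$.
\end{prop}

We define $f$ and prove two lemmas about it. Let $(e_n)_{n\ge1}$ be dense in the unit sphere of $X$. Let $\Omega$ be the set of triples $(n,p,q)$ with $n\ge1$ an integer, $p\in[0,1]$ and $q\in[-1,1]$, with the product of the counting and Lebesgue measures. Put
\[w=p(1-p),\qquad k(\xi)=q\langle e_n,\xi\rangle+17|\xi|^2,\qquad l(\xi)=2^{-n}\langle e_n,\xi\rangle^5.\]
Then $k:X\to L^\infty(\Omega)$ and $l:X\to L^2(\Omega)$ are continuous polynomials with bounds independent of $X$. For $x=(\xi,z)\in X\oplus L^2(\Omega)$ set
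\begin{equation}\label{eq:f}
f(x)=d|\xi|^2+|\xi|^4+\int_\Omega\big(pz^2+wk(\xi)z^2+wl(\xi)z\big).
\end{equation}
The operator of $f$ is $(\xi,z)\mapsto(d\xi,pz)$, which has the required spectral properties. We write $|z|_w^2=\int_\Omega wz^2$. In this subsection $C$ denotes absolute constants.

\begin{lem}\label{thm:derivatives}
There is an absolute constant $0<r\le\frac1{136}$ such that, for $|x|\le r$ and all $\delta=(\eta,\zeta)$,
\begin{align}
\dd^2f(x)(\delta,\delta)&\ge\big(d+|\xi|^2+|z|_w^2\big)|\eta|^2+\int_\Omega p\zeta^2,\label{eq:lower}\\
2|\delta|^2-\dd^2f(x)(\delta,\delta)&\ge\tfrac12|\eta|^2+\int_\Omega(1-p)\zeta^2,\label{eq:upper}\\
|\dd^3f(x)(\delta,\delta,\delta)|&\le C|\eta|\big(|\zeta|_w^2+|z|_w^2|\eta|^2\big)+C|\xi||\eta|^3.\label{eq:third}
\end{align}
\end{lem}
\begin{proof}
Let primes denote derivatives at $\xi$ in the direction $\eta$. We have
\begin{equation}\label{eq:hessian}
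\begin{gathered}
\dd^2f(x)(\delta,\delta)=\big(2d+4|\xi|^2+34|z|_w^2\big)|\eta|^2+8\langle\xi,\eta\rangle^2+2\int_\Omega p\zeta^2+R,\\
R=\int_\Omega w\big(2k\zeta^2+4k'z\zeta+2l'\zeta+l''z\big).
\end{gathered}
\end{equation}
For $|x|\le\frac1{136}$ we have $|k|\le\frac18$ and $|k'|\le2|\eta|$ pointwise. The four terms of $R$ are therefore bounded in absolute value by
\[\tfrac14|\zeta|_w^2,\qquad\tfrac12|\zeta|_w^2+32|z|_w^2|\eta|^2,\qquad\tfrac14|\zeta|_w^2+C|\xi|^8|\eta|^2,\qquad C|\xi|^3|\eta|^2.\]
So $|R|\le|\zeta|_w^2+\big(32|z|_w^2+|\xi|^2\big)|\eta|^2$ if $r$ is small. Since $w\le\min\{p,1-p\}$ and $2d\le1$, inequalities \eqref{eq:lower} and \eqref{eq:upper} follow. Finally,
\[\dd^3f(x)(\delta,\delta,\delta)=24\langle\xi,\eta\rangle|\eta|^2+\int_\Omega w\big(6k'\zeta^2+6k''z\zeta+3l''\zeta+l'''z\big),\]
and the Cauchy--Schwarz inequality gives \eqref{eq:third}.
\end{proof}

From now on assume \eqref{eq:samey}, and write
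\begin{gather*}
\delta=x_1-x_0=(\eta,\zeta),\qquad x_\theta=x_0+\theta\delta=(\xi_\theta,z_\theta),\\
\kappa=\max\big\{0,\min\{\lambda_0,1-\lambda_0\}\big\}.
\end{gather*}
The next lemma explains why $\Omega$ has two continuous variables: the reciprocal of the distance to a point of the plane is not locally square integrable.

\begin{lem}\label{thm:plane}
$\kappa|\eta|\le16\varepsilon$.
\end{lem}
\begin{proof}
With $m_i=p+wk(\xi_i)-\lambda_i$, the $L^2(\Omega)$-component of \eqref{eq:samey} reads
\begin{equation}\label{eq:zeq}
2m_1z_1-2m_0z_0=w\big(l(\xi_0)-l(\xi_1)\big).
\end{equation}
Suppose that $\kappa|\eta|>16\varepsilon$. Then $0<\lambda_0<1$ and $\eta\ne0$. Fix $n$ with $\langle e_n,\eta\rangle\ge\frac12|\eta|$. For each $q$, the function $p\mapsto m_0$ goes from $-\lambda_0$ to $1-\lambda_0$ with derivative at least $\frac78$. It has a unique zero $p(q)$, which is continuous in $q$. At this zero,
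\[\lambda_0=p\big(1+(1-p)k(\xi_0)\big)\le2p,\qquad1-\lambda_0=(1-p)\big(1-pk(\xi_0)\big)\le2(1-p),\]
so $w\ge\kappa/4$. At the same point,
\[m_1=w\big(q\langle e_n,\eta\rangle+17(|\xi_1|^2-|\xi_0|^2)\big)-(\lambda_1-\lambda_0).\]
Since $17\big||\xi_1|^2-|\xi_0|^2\big|\le34r|\eta|\le\frac14|\eta|$, this is positive for $q=1$ and negative for $q=-1$. Hence $m_0$ and $m_1$ have a common zero $(p_*,q_*)$ in the interior of the $n$-th rectangle.

On that rectangle $m_0$ and $m_1$ are Lipschitz. The right-hand side of \eqref{eq:zeq} is continuous, and it is nonzero at $(p_*,q_*)$ because $\langle e_n,\xi_0\rangle\ne\langle e_n,\xi_1\rangle$. So for some $c>0$,
\[|z_0|+|z_1|\ge c\,|(p,q)-(p_*,q_*)|^{-1}\]
almost everywhere near $(p_*,q_*)$. This contradicts $z_0,z_1\in L^2(\Omega)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{thm:block}]
Let $Q=\int_0^1\dd^2f(x_\theta)\,\dd\theta$. By \eqref{eq:samey} we have $\nabla f(x_1)-\nabla f(x_0)=2\lambda_0\delta+2(\lambda_1-\lambda_0)x_1$. Therefore
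\begin{equation}\label{eq:Q}
\big|Q(\delta,\delta')-2\lambda_0\langle\delta,\delta'\rangle\big|\le4\varepsilon\rho^2\qquad\text{whenever }|\delta'|\le2\rho.
\end{equation}

Suppose first that $\lambda_0\ge\frac12$, so that $1-\lambda_0\le\kappa$. By \eqref{eq:upper} and \eqref{eq:Q},
\begin{equation}\label{eq:case1}
\tfrac12|\eta|^2+|\zeta|_w^2\le(8\kappa+4\varepsilon)\rho^2.
\end{equation}
Then \eqref{eq:defect}, \eqref{eq:third} and Lemma~\ref{thm:plane} give $|\Delta_f|\le C|\eta|(\kappa+\varepsilon)\rho^2\le C\varepsilon\rho^2$.

Suppose next that $\lambda_0<\frac12$, so that $\lambda_0\le\kappa$. By \eqref{eq:Q},
\begin{equation}\label{eq:case2}
Q(\delta,\delta)\le(8\kappa+4\varepsilon)\rho^2,
\end{equation}
and so $|\eta|Q(\delta,\delta)\le C\varepsilon\rho^2$ by Lemma~\ref{thm:plane}. By \eqref{eq:lower} and \eqref{eq:third},
\[|\Delta_f|\le C|\eta|Q(\delta,\delta)+C|\eta|^3\int_0^1|\xi_\theta|\,\dd\theta.\]
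If $d=\frac12$, then $|\eta|^2\le2Q(\delta,\delta)$ and (i) follows. If $d=0$, the inequality $\int_0^1|\xi_\theta|^2\dd\theta\ge\frac1{12}|\eta|^2$ shows that the last term is at most $CI$, where
\[I=|\eta|^2\int_0^1|\xi_\theta|^2\,\dd\theta.\]
To estimate $I$, let $\zeta^\flat$ be $\zeta$ times the indicator function of $\{p<2\kappa\}$, and put $\zeta^\sharp=\zeta-\zeta^\flat$, $\delta^\flat=(0,\zeta^\flat)$, $\delta^\sharp=(\eta,\zeta^\sharp)$. We have $\zeta^\flat\zeta^\sharp=0$, and $w\le2\kappa$ where $\zeta^\flat\ne0$. Polarizing \eqref{eq:hessian} gives
\[|Q(\delta^\flat,\delta^\sharp)|=\Big|\int_0^1\!\!\int_\Omega w\big(2k'z_\theta+l'\big)\zeta^\flat\,\dd\theta\Big|\le C\kappa|\eta|\rho^2\le C\varepsilon\rho^2,\]
where $k'$ and $l'$ are taken at $\xi_\theta$. Together with \eqref{eq:lower} and \eqref{eq:Q}, this yields
\[I+2\kappa|\zeta^\sharp|^2\le Q(\delta^\sharp,\delta^\sharp)=Q(\delta,\delta^\sharp)-Q(\delta^\flat,\delta^\sharp)\le2\kappa\big(|\eta|^2+|\zeta^\sharp|^2\big)+C\varepsilon\rho^2.\]
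Thus $I\le2\kappa|\eta|^2+C\varepsilon\rho^2$. The term $2\kappa|\eta|^2$ is at most $64\varepsilon\rho$, and it vanishes unless $0<\lambda_0<1$. This proves (i).

Now let $\varepsilon=0$. If $\kappa>0$, then $\eta=0$ by Lemma~\ref{thm:plane}, and \eqref{eq:zeq} becomes $m_0\zeta=0$. As $m_0\ne0$ almost everywhere, $\zeta=0$. If $\lambda_0\ge1$, then $\delta=0$ by \eqref{eq:case1}. If $\lambda_0\le0$, then \eqref{eq:lower} and \eqref{eq:case2} give $\frac1{12}|\eta|^4+\int_\Omega p\zeta^2\le0$. This proves (ii).
\end{proof}

\section{Constructing a generating function with prescribed double points}\label{sec:sum}

We turn to (c) and (d). We may assume that $a=0$ and that $\Conj\ne\emptyset$. We may also assume that $b=+\infty$: otherwise add $b$ to $\Conj$, $\Mconj$ and $\Scal$, with multiplicity one, and restrict the resulting geodesic. By Proposition~\ref{thm:lens}, it remains to prove the following:

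\begin{prop}\label{thm:sum}
Under the hypothesis of {\rm(c)} (resp., of {\rm(d)}) there is a generating function whose operator has spectrum $\Conj$, set of eigenvalues $\Mconj$ and multiplicities $\mathfrak m$, and whose associated geodesic satisfies $\Bif=\Scal$ (resp., $\Ninj=\Bif=\Scal$). It is defined on a separable space if $\Mconj$ is countable.
\end{prop}
\begin{proof}
Let $\mathcal P$ be the set of condensation points of $\Conj$. We use two standard facts, both proved in \cite[Section~7]{BEPT}. First, $\Conj\setminus\mathcal P$ lies in the closure of the set of isolated points of $\Conj$. Second, $\mathcal P$ is the support of a finite Borel measure $\mu_0$ without atoms. For $t\in\mathcal P$ and $\alpha>0$, let $A_{t,\alpha}$ be multiplication by the variable on $L^2\big(\left]t-\alpha,t+\alpha\right[,\mu_0\big)$. It has no eigenvalues, and $t\in\sigma(A_{t,\alpha})\subset\Conj\cap[t-\alpha,t+\alpha]$.

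\smallskip
\noindent$\bullet$ \emph{The summands.}
We choose generating functions $f_j=\langle A_j\cdot,\cdot\rangle+h_j$ on spaces $\Hcal_j$, of four types.

\emph{Type I.} For each $t$ in a countable dense subset of $\mathcal P$, take $\langle A_{t,1}x,x\rangle$.

\emph{Type II.} For each $t\in\Mconj\cap\Scal$, take $t|x|^2$ on a separable space of dimension $\mathfrak m(t)$.

\emph{Type III.} Let $\Scal_1=\Scal\setminus\overline{\Mconj\cap\Scal}$. If $\Scal_1\ne\emptyset$, let $(t_i)_{i\ge1}$ be a dense sequence in it that takes each of its values infinitely often. If $t_i\in\mathcal P$, put $g_i(x)=\langle A_{t_i,2^{-i}}x,x\rangle$. If $t_i\notin\mathcal P$, there are isolated points of $\Conj$ arbitrarily close to $t_i$ and outside $\Scal$. This is impossible in case (d). In case (c) these points have infinite multiplicity; choose one, $t_i'$, with $|t_i'-t_i|\le2^{-i}$, and put
\[g_i(x)=t_i'|x|^2+2^{-i}|x|^2\int_{-1}^1q\,x(q)^2\,\dd q,\qquad x\in L^2\big([-1,1]\big).\]
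For either choice of $g_i$, the vector $\nabla g_i(x)$ is a multiple of $x$ only when $x=0$. Fix a smooth function $\chi$ equal to $1$ on $\left]-\infty,\frac12\right]$ and to $0$ on $\left[1,+\infty\right[$. The $i$-th summand is
\[t_i|x|^2+\chi\big(i^2|x|^2\big)\big(g_i(x)-t_i|x|^2\big).\]

\emph{Type IV, case} (c). Let $t\in\Mconj\setminus\Scal$. There is a probability measure $\mu$ whose support is a compact subset of $\Conj$ containing $t$, and whose atoms are points of $\Mconj$ of infinite multiplicity. Indeed, if $t\in\mathcal P$, restrict and normalize $\mu_0$. Otherwise take $\mu$ carried by a sequence, possibly constant, of isolated points of $\Conj$ that lie outside $\Scal$ and tend to $t$. We include $\mathfrak m(t)$ copies of the function of Proposition~\ref{thm:nobif}, countably many if $\mathfrak m(t)=+\infty$.

\emph{Type IV, case} (d). Let $t\in\Mconj\setminus\Scal$. Its connected component in $\Conj$ is a nondegenerate interval. Put $d=0$ if $t$ is an endpoint of this interval, and $d=\frac12$ otherwise. Choose $\alpha,\beta\in\R$ with
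\[0<|\beta|\le1,\qquad\alpha+\beta d=t,\qquad I_t:=\alpha+\beta[0,1]\subset\Conj.\]
We include $\alpha|x|^2+\beta f(x)$, where $f$ is given by Proposition~\ref{thm:block} with $\dim X=\mathfrak m(t)$. The substitution $\lambda\mapsto(\lambda-\alpha)/\beta$ shows that (i) and (ii) hold for this summand with the same constants. The condition $0<\lambda_0<1$ becomes the condition that $\lambda_0$ be interior to $I_t$.

\smallskip
\noindent$\bullet$ \emph{The direct sum has the prescribed spectral data.}
For each $n$, the $n$-th derivatives of the $h_j$ are bounded on the unit balls uniformly in $j$; for type III the bound is $O(i^n2^{-i})$. Let $\Hcal=\bigoplus_j\Hcal_j$, and denote components by $x^j$. The $2$-jets of the $h_j$ vanish at $0$, and $\sum_j|\delta^j|^n\le|\delta|^n$ for $n\ge2$. So the Taylor expansions of the $h_j$ and of their derivatives can be summed, and $h(x)=\sum_jh_j(x^j)$ is smooth on the open unit ball, with termwise derivatives.

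With $A=\bigoplus_jA_j$ we get a generating function, which we now call $f$. The set $\sigma(A)$ is the closure of $\bigcup_j\sigma(A_j)$. It lies in $\Conj$ and contains $\mathcal P\cup\Mconj$, so it equals $\Conj$. Types II and IV make each $t\in\Mconj$ an eigenvalue of multiplicity $\mathfrak m(t)$. Further eigenvectors arise only in case (c), and only at points where $\mathfrak m=+\infty$. All the $\Hcal_j$ are separable, and there are countably many of them if $\Mconj$ is countable.

\smallskip
\noindent$\bullet$ \emph{The inclusion $\Scal\subset\Bif$.}
If $t\in\Mconj\cap\Scal$, then $y(t,x)=0$ for all $x$ in the corresponding summand of type II. If $x$ lies in the $i$-th summand of type III and $|x|=2/i<1$, then $y(t_i,x)=0$. As $i\to\infty$ with $t_i$ fixed, these vectors tend to $0$ in the graph norm. So the closed set $\Bif$ contains a dense subset of $\Scal$.

\smallskip
\noindent$\bullet$ \emph{The summands whose spectrum is far from a point $t\notin\Scal$.}
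Fix $t\notin\Scal$, and fix $c>0$ such that $\left]t-3c,t+3c\right[$ misses $\Scal$. Call a summand \emph{far} if it has type II, or has type III with $2^{-i}\le c$. Its spectrum is then at distance at least $2c$ from $t$. Choose $r>0$, no larger than in Proposition~\ref{thm:block}, such that on the balls of radius $r$ we have $\Vert\dd^2h_j\Vert\le c$ for all $j$, and the finitely many remaining summands of type III coincide with their $g_i$.

Suppose that $y(\lambda_0,x_0)=y(\lambda_1,x_1)$, with $|\lambda_i-t|\le c$ and $|x_i|\le r$. This equation then holds in each summand. Put $\varepsilon=|\lambda_1-\lambda_0|$, $\delta=x_1-x_0$ and $\rho_j=\max\{|x_0^j|,|x_1^j|\}$. We have
\[2(A_j-\lambda_0)\delta^j+\nabla h_j(x_1^j)-\nabla h_j(x_0^j)=2(\lambda_1-\lambda_0)x_1^j.\]
In a far summand this identity and \eqref{eq:defect} give
\begin{equation}\label{eq:far}
c|\delta^j|\le2\varepsilon\rho_j,\qquad|\Delta_{f_j}(x_0^j,x_1^j)|\le C|\delta^j|^3\le C'\varepsilon\rho_j^2,
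\end{equation}
with constants independent of $j$ and $r$.

\smallskip
\noindent$\bullet$ \emph{Conclusion in case} (c).
Let $y(\lambda,x)=0=y(\lambda,0)$, with $|\lambda-t|\le c$ and $|x|\le r$. By \eqref{eq:far} with $\varepsilon=0$, we have $x^j=0$ in the far summands. In each of the others, $\nabla f_j(x^j)=2\lambda x^j$ forces $x^j=0$ by construction. Hence $t\notin\Bif$.

\smallskip
\noindent$\bullet$ \emph{Conclusion in case} (d).
Let $F(\lambda_0,x_0)=F(\lambda_1,x_1)$, with $\lambda_i$ and $x_i$ as above. The summands of type I, and those of type III that are not far, are quadratic on the ball of radius $r$ and have no eigenvalues. They do not contribute to $\Delta_f=\sum_j\Delta_{f_j}$. The far summands satisfy \eqref{eq:far}, and those of type IV satisfy (i).

The weaker bound in (i) is needed only for summands attached to an endpoint of the component of $\Conj$ containing $\lambda_0$. There are at most two of these. Since $\sum_j\rho_j^2\le2r^2$, formula \eqref{eq:shift} gives
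\[(1-r^2)\,\varepsilon\le C''(2r^2+2r)\,\varepsilon,\]
with $C''$ independent of $r$. For small $r$ this forces $\varepsilon=0$. Then every $\delta^j$ vanishes: by the absence of eigenvalues in the quadratic summands just mentioned, by \eqref{eq:far} in the far ones, and by (ii) in those of type IV. Hence $t\notin\Ninj$, and we have shown that $\Scal\subset\Bif\subset\Ninj\subset\Scal$.
\end{proof}

\section{A Morse--Littauer Theorem}\label{sec:ML}

The Fredholm hypothesis of \cite[Section~8]{BEPT} can now be replaced by a closed range condition at a single vector.

\begin{cor}
Let $(M,\mathfrak g)$ be a Riemannian Hilbert manifold, and suppose that $\dd\exp_x(v)$ has closed range. Then $\exp_x$ is injective near $v$ if and only if $\dd\exp_x(v)$ is an isomorphism. Moreover, $\Ninj=\Conj$ along every geodesic for which $\Conj$ is countable.
\end{cor}
\begin{proof}
By the theorem of \cite{BEPT}, a conjugate instant at which the range is closed is isolated. In a countable closed set the isolated points are dense. Both statements thus follow from (a) and the inverse function theorem.
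\end{proof}

No weaker condition on the position of $t$ in $\Conj$ than $t\in\overline{\Conj\setminus\Conj'}$ implies non-injectivity:

\begin{cor}
Two subsets $\Conj$, $\Ninj$ of $\left]a,b\right[$ are the sets of conjugate instants and of non-injectivity instants of some geodesic if and only if both are closed in $\left[a,b\right[$ and $\Conj\setminus\Conj'\subset\Ninj\subset\Conj$. The manifold can be taken complete, separable and conformally flat.
\end{cor}
\begin{proof}
Use (a), and use (d) with $\Mconj=\Conj\setminus\Conj'$.
\end{proof}

\begin{example}
Apply (d) on $\left[0,+\infty\right[$ with $\Conj=[1,2]$, $\Mconj=\{1\}$, $\mathfrak m(1)=1$ and $\Scal=\emptyset$. We get a geodesic in a complete separable manifold whose first conjugate instant is monoconjugate of multiplicity one, although the exponential map is injective near every $v_t$. Without separability one can take $\Mconj=[1,2]$, with all multiplicities infinite.
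\end{example}

\begin{rem}\label{rem:open}
Items (a) and (d) determine the quadruples $(\Conj,\Mconj,\mathfrak m,\Ninj)$ whenever $\Conj_0$ lies in the closure of $\Conj\setminus\Conj'$. This covers countable sets $\Conj$ and locally finite unions of intervals and points. For general $\Conj$, we do not know whether every closed $\Scal$ with $\Conj\setminus\Conj'\subset\Scal\subset\Conj$ occurs as $\Ninj$ for every choice of $\Mconj$. The undecided case is that of a monoconjugate instant outside $\Scal$ that forms a connected component of $\Conj$, as when $\Conj$ is a Cantor set.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BEPT} L. Biliotti, R. Exel, P. Piccione, D. V. Tausk, \emph{On the singularities of the exponential map in infinite dimensional Riemannian manifolds}, Math. Ann. \textbf{336} (2006), 247--267; arXiv:math/0412108 (section numbers refer to the arXiv version).

\bibitem{BM} L. Biliotti, F. Mercuri, \emph{Riemannian Hilbert manifolds}, arXiv:1610.01527.

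\bibitem{Ekeland} I. Ekeland, \emph{On the variational principle}, J. Math. Anal. Appl. \textbf{47} (1974), 324--353.

\bibitem{Friedrichs} K. O. Friedrichs, \emph{On the perturbation of continuous spectra}, Comm. Pure Appl. Math. \textbf{1} (1948), 361--406.

\bibitem{Grossman} N. Grossman, \emph{Hilbert manifolds without epiconjugate points}, Proc. Amer. Math. Soc. \textbf{16} (1965), 1365--1371.

\bibitem{Krasno} M. A. Krasnosel'skii, \emph{Topological Methods in the Theory of Nonlinear Integral Equations}, Pergamon Press, 1964.

\bibitem{LQW} T. Li, J. Qing, C. Wang, \emph{M\"obius and Laguerre geometry of Dupin hypersurfaces}, arXiv:1503.02914.

\bibitem{Lichtenfelz} L. Lichtenfelz, \emph{Normal forms for the $L^2$ Riemannian exponential map on diffeomorphism groups}, Int. Math. Res. Not. (2018), 1730--1753.

\bibitem{Misiolek} G. Misio\l ek, \emph{The exponential map near conjugate points in 2D hydrodynamics}, Arnold Math. J. \textbf{1} (2015), 243--251.

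\bibitem{ML} M. Morse, S. B. Littauer, \emph{A characterization of fields in the calculus of variations}, Proc. Nat. Acad. Sci. U.S.A. \textbf{18} (1932), 724--730.

\bibitem{PPT} P. Piccione, A. Portaluri, D. V. Tausk, \emph{Spectral flow, Maslov index and bifurcation of semi-Riemannian geodesics}, Ann. Global Anal. Geom. \textbf{25} (2004), 121--149.

\bibitem{PP} H. Pottmann, M. Peternell, \emph{Applications of Laguerre geometry in CAGD}, Comput. Aided Geom. Design \textbf{15} (1998), 165--186.

\bibitem{Warner} F. W. Warner, \emph{The conjugate locus of a Riemannian manifold}, Amer. J. Math. \textbf{87} (1965), 575--604.

\end{thebibliography}

\end{document}
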